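# Locality of the Batalin-Tyutin Quantization of the Chern-Simons-Proca Theory

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine when the Batalin-Tyutin conversion of the Chern-Simons-Proca theory can be carried out locally in the presence of a lattice cutoff. For any number of vector fields and any local Hamiltonian discretization without doublers, the constraint algebra has a Chern number equal to the signature $\sigma$ of the Chern-Simons matrix. For $\sigma=0$, we construct an exponentially local conversion containing both the Stückelberg scalar and the new type of Wess-Zumino action. For $\sigma\neq0$, which includes the original model, no local conversion exists, even with nonlinear or reducible constraints. The Wess-Zumino variables can then be chosen with $r^{-2}$ tails, and this power is optimal. We also study embeddings whose gauge generators have zero modes, and prove that these modes carry a Hermitian form of signature exactly $\sigma$. As a result, the minimal number of zero modes is $|\sigma|$, and it is attained by an embedding of Maxwell-Chern-Simons type.

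PACS numbers: 11.10.Ef, 11.15.Ha, 11.15.Yc

## 1. Introduction

Second class constraints [1] can be quantized without Dirac brackets by the method of Batalin, Fradkin, and Tyutin [2], in which canonical auxiliary fields make all constraints first class. Banerjee [3] applied the Batalin-Tyutin (BT) method to the Chern-Simons (CS) theory and found a new type of Wess-Zumino (WZ) action. Park, Kim, Park, Kim, and Kim [4], following work on the self-dual model [5], converted all four constraints of the Chern-Simons-Proca (CSP) theory. They obtained a Stückelberg scalar from the mass term and a WZ scalar from the CS symplectic structure. The nonabelian model was subsequently embedded [6], and the conversion was related [7] to the duality with the Maxwell-Chern-Simons (MCS) theory [8], which has an additional topological sector [9]. General existence theorems for conversion and for Stückelberg fields are also available [10]. These works do not ask whether the conversion stays local under a cutoff.

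On the other hand, the CS term is difficult to regularize. Euclidean lattice actions have extra zeros [11], while Eliezer and Semenoff found a nondegenerate gauge invariant symplectic form in continuous time [12]. Xu and Chen [13] remarked that the latter theory does not seem to admit a locally factorized Hilbert space with a local Gauss law. Semenoff [14] has recently identified this feature as the source of its chiral edge modes. For finite-dimensional spins, related obstructions are described by Witt groups [15]. In band theory, a Chern number forbids exponentially localized Wannier functions [16], and the Chern numbers of all particle bands of unconstrained canonical bosons sum to zero [17].

In the present paper, we shall extend the conversion of Ref. [4] to $N$ fields on a lattice and find exactly how local it can be. In Sec. 2, we show that the constraint algebra has Chern number $\sigma$. In Sec. 3, we construct the conversion, prove that it can be local if and only if $\sigma=0$, and obtain the optimal decay otherwise. In Sec. 4, we prove a signature formula for the zero modes of a first class embedding and construct a minimal embedding. The formula also confirms the remark of Ref. [13] for translation invariant systems with independent linear constraints.

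## 2. The Lattice Chern-Simons-Proca Theory

### 2.1 The Constraint Structure

We consider an $N$-component real vector field with

$$
L=\int d^2x\Big[\tfrac12\epsilon_{ij}A_i^T\kappa\dot A_j-\epsilon_{ij}A_0^T\kappa\,\partial_iA_j+\tfrac{m^2}{2}(A_0^TA_0-A_i^TA_i)\Big].\tag{1}
$$

The real symmetric invertible matrix $\kappa$ has $N_+$ positive and $N_-$ negative eigenvalues, and $\sigma=N_+-N_-$. The model of Ref. [4] has $N=|\sigma|=1$.

On the lattice $\mathbb Z^2$ with spacing $a$, we take, after rescaling the fields,

$$
L=\tfrac12\langle A,K\dot A\rangle-\tfrac1a\langle A_0,GA\rangle+\tfrac{m^2}{2}\big(|A_0|^2-|A|^2\big),\tag{2}
$$

where $A=(A_1,A_2)$. The operators $K=-K^T$ and $G$ are real, translation invariant, and independent of $a$. Their kernels decay exponentially, or equivalently their symbols are real analytic on the Brillouin torus. We impose three conditions.

- **(R1)** The continuum limit is Eq. (1): $K(0)=\kappa\otimes\epsilon$ and $G(k)=i\kappa\otimes(-k_2,k_1)+O(k^2)$.
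- **(R2)** The constraints remain second class: $K(k)$ is invertible for all $k$.
- **(R3)** There are no doublers: at each fixed $k\ne0$, all frequencies diverge as $a\to0$.

Let us first solve (R3). Eliminating $A_0$ gives $K\dot A=MA$ with $M=m^2+G^TG/(am)^2$, so the inverse frequencies are the eigenvalues of $-iM^{-1/2}KM^{-1/2}$. As $a\to0$, this matrix tends to $-i\Pi K\Pi/m^2$, where $\Pi$ projects on $\ker G(k)$. Thus (R3) says that $\ker G(k)$ is isotropic for $K(k)$.

This kernel has dimension at least $N$, and an isotropic subspace has dimension at most $N$. It therefore equals its own $K$-orthogonal complement, which is the range of $K^{-1}G^\dagger$. Setting $d=K^{-1}G^T$, we find that (R3) is equivalent to

$$
Gd=0,\qquad \operatorname{rank}d(k)=N\quad(k\neq0).\tag{3}
$$

By (R1), $d(k)=i\,1\otimes(k_1,k_2)^T+O(k^2)$. In particular, the CS part of Eq. (2) is automatically invariant under $\delta A=d\Lambda/a$, $\delta A_0=\dot\Lambda$.

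An example is $K=\kappa\otimes K_0$, $G=\kappa\otimes c$, where $K_0$ is the Eliezer-Semenoff form [12,14]. With $S_j=e^{ik_j}$,

$$
K_0=\frac12\begin{pmatrix}\bar S_2-S_2&S_1+\bar S_2+S_1\bar S_2-1\\ 1-\bar S_1-S_2-\bar S_1S_2&S_1-\bar S_1\end{pmatrix},\qquad c=(1-S_2,\;S_1-1).\tag{4}
$$

Here $\det K_0=1$, $K_0d_0=c^\dagger$, and $cd_0=0$, where $d_0=(S_1-1,S_2-1)^T$.

The canonical Hamiltonian of Eq. (2) is

$$
H_c=\tfrac1a\langle A_0,GA\rangle+\tfrac{m^2}2\big(|A|^2-|A_0|^2\big).
$$

Redefining the secondary constraint as in Ref. [4], we obtain

$$
\Omega_0=\pi_0,\qquad \Omega=\pi+\tfrac12KA,\qquad \Omega_3=m^2A_0-\tfrac1aGA+\tfrac1aGK^{-1}\Omega .\tag{5}
$$

Since $\{\Omega_3,\Omega_3^T\}=Gd/a^2=0$, their algebra is

$$
\Delta=\begin{pmatrix}0&0&-m^2\\0&K&0\\m^2&0&0\end{pmatrix},\tag{6}
$$

and the Dirac bracket is $\{A,A^T\}_D=K^{-1}$.

### 2.2 The Chern Number of the Constraint Algebra

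For a real antisymmetric invertible operator $D$ with analytic symbol, let $E(D)$ be the bundle of positive eigenspaces of $iD(k)$. Let $\nu(D)$ be its Chern number, that is, the sum of the winding numbers at the isolated zeros of a section of $\det E(D)$. It is additive under direct sums, and

$$
\nu(-D)=\nu(D^{-1})=-\nu(D).
$$

Let $P(k)$ project on $E(K)$, which has rank $N$. By Eq. (3), the range of $d(k)$ is isotropic for $iK(k)$. A nonzero isotropic vector has a nonzero positive component. Hence the section $\det(Pd)$ vanishes only at $k=0$.

To find its winding number, we diagonalize $\kappa$. A positive eigenvalue contributes the vector $(1,-i)^T/\sqrt2$ to $E(K)$ at $k=0$, and a negative one contributes $(1,i)^T/\sqrt2$. In a smooth frame, therefore,

$$
\det(Pd)=\text{const}\cdot(k_1+ik_2)^{N_+}(k_1-ik_2)^{N_-}+O(|k|^{N+1}),\tag{7}
$$

with a nonzero constant. As a result, *every regularization satisfying (R1)-(R3) has*

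$$
\nu(\Delta)=\nu(K)=\sigma .\tag{8}
$$

In particular, $\nu(K_0)=1$. The on-site choice $K=\kappa\otimes\epsilon$ has $\nu=0$, so for $\sigma\neq0$ it has doublers whatever $G$ is.

## 3. The BT Quantization of the Lattice CSP Theory

### 3.1 The Construction of the First Class System

We write $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ for the on-site canonical bracket of any number of fields. Collect the original variables in $\zeta$, so that the constraints (5) are $C\zeta$ and $\Delta=CJC^T$. A BT conversion adds $4N$ canonical fields $\Phi$ per site and replaces the constraints by $C\zeta+\mathcal X\Phi+\cdots$. Here $\mathcal X$ is bounded with bounded inverse, and

$$
\Delta+\mathcal XJ\mathcal X^T=0.\tag{9}
$$

Given a solution, the linear constraints $C\zeta+\mathcal X\Phi$ are strongly involutive. The variables

$$
\tilde\zeta=\zeta+JC^T\Delta^{-1}\mathcal X\Phi\tag{10}
$$

commute with them and have the Dirac brackets of $\zeta$. The involutive Hamiltonian is then $\tilde H=H_c(\tilde\zeta)$, as in Ref. [6].

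We choose $\Phi=(\rho,\pi_\rho,\phi)$ and

$$
\tilde\Omega_0=\Omega_0+m^2\rho,\qquad\tilde\Omega=\Omega+X\phi,\qquad\tilde\Omega_3=\Omega_3+\pi_\rho .\tag{11}
$$

The Stückelberg pair is thus always converted on site, and Eq. (9) reduces to $XJX^T=-K$. With $\chi=K^{-1}X\phi$, Eq. (10) gives

$$
\tilde A=A+\chi+d\rho/a,\qquad \tilde A_0=A_0+\pi_\rho/m^2 .
$$

Let us solve $XJX^T=D$ for a general $D$ as in Sec. 2.2, of size $2l$. Reality gives $\overline{iD(-k)}=-iD(k)$, so $E(D)$ has rank $l$. Suppose that $u(k)$ is an orthonormal frame of $E(D)$, and put

$$
w=|iD|^{1/2}u,\qquad w'(k)=\overline{w(-k)},\qquad X=\tfrac1{\sqrt2}\big(w+w',\;i(w-w')\big).\tag{12}
$$

Then $X(-k)=\overline{X(k)}$, so $X$ is a real operator. Since $iD=ww^\dagger-w'w'^\dagger$, we have

$$
XJX^\dagger=-i(ww^\dagger-w'w'^\dagger)=D,\qquad X^{-1}=JX^\dagger D^{-1}.\tag{13}
$$

The locality of $X$ is therefore that of the frame, which we choose as in the theory of Wannier functions [16].

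If $\nu(D)=0$, the bundle is trivial, because complex bundles on the two-torus are classified by rank and Chern number. Approximate a continuous frame uniformly by trigonometric polynomials, project it back on $E(D)$, and orthonormalize. This gives an analytic frame. Hence *if $\nu(D)=0$, there is a real $X$ with $XJX^T=D$ such that $X$ and $X^{-1}$ decay exponentially.* By Eq. (8), this applies to $D=-K$ when $\sigma=0$.

For arbitrary $\sigma$, we take $v=(1-P)d$ and $u=v(v^\dagger v)^{-1/2}$. The argument leading to Eq. (7) shows that $u$ is a frame of $E(-K)$ for $k\neq0$, and that $v^\dagger v\geq\text{const}\cdot|k|^2$ near the origin. Since $v$ is analytic and $v(0)=0$, the derivatives of $X$ of order $p$ are $O(|k|^{-p})$.

Now split $X(k)$ by a smooth dyadic partition of unity. After three integrations by parts, the piece at $|k|\sim2^{-j}$ has Fourier coefficients bounded by a constant times $4^{-j}(1+2^{-j}|x|)^{-3}$. Summing over $j$ and using Eq. (13), we find that *for every $\sigma$ there is a BT conversion with*

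$$
|X(x,y)|+|X^{-1}(x,y)|\leq\text{const}\cdot(1+|x-y|)^{-2}.\tag{14}
$$

Next, we derive the Lagrangian. In the phase space action, we solve $\tilde\Omega_0=\tilde\Omega=0$ for $\pi_0$ and $\pi$, and impose $\tilde\Omega_3=0$ with a multiplier $\xi$. The kinetic term $\frac12\langle\phi,J^{-1}\dot\phi\rangle$ equals $\frac12\langle\chi,K\dot\chi\rangle$. With $A'=A+\chi$ and $A_0'=\tilde A_0+\xi$, the terms containing $\tilde A_0$ are

$$
m^2\langle\tilde A_0,A_0'+\dot\rho\rangle-\tfrac{m^2}2|\tilde A_0|^2 .
$$

Integrating out $\tilde A_0$, we obtain, up to a total derivative,

$$
L=\tfrac12\langle A',K\dot A'\rangle-\tfrac1a\langle A_0',GA'\rangle+\tfrac{m^2}2\Big(|A_0'+\dot\rho|^2-|A'+d\rho/a|^2\Big).\tag{15}
$$

The terms independent of $\chi$ form the Stückelberg action, and the rest is the WZ action. For $N=1$ in the continuum, setting $\chi_1=\lambda$ and eliminating $\chi_2$ reproduces $S_{NWZ}$ of Ref. [4].

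Note that Eq. (15) is always local in $\chi$. However, $\chi$ has the noncanonical bracket $-K^{-1}$, and introducing momenta for it would bring back second class constraints. What remains to be decided is whether a local formulation in canonical fields exists.

### 3.2 The Obstruction to Locality

We call an operator on $\ell^2(\mathbb Z^2)$, with finitely many components, *local* if it is a norm limit of bounded operators of finite range. By the Schur test, this includes all kernels bounded by a constant times $(1+|x-y|)^{-2-\delta}$ with $\delta>0$. Local operators are closed under products, adjoints, inverses, and continuous functions of self-adjoint operators. Translation invariance is not assumed.

Consider any theory with $2n$ canonical fields per site, first class constraints, and gauge invariant functions $\tilde A$ whose bracket is weakly $K^{-1}$. These functions may be nonlinear, and the constraints may be nonabelian or reducible. Let $T$ and $O$ be the Jacobians of the constraints and of $\tilde A$ at a point of the constraint surface. Evaluating the brackets at that point gives

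$$
TJT^T=0,\qquad OJT^T=0,\qquad OJO^T=K^{-1}.\tag{16}
$$

We call this embedding *local* if $T$ and $O$ are local. We call it *exact* if, on $\ell^2$,

$$
\ker T\cap\ker O=\operatorname{ran}JT^T.\tag{17}
$$

In other words, a perturbation that preserves both the constraints and $\tilde A$ is a gauge transformation.

Every BT conversion with local $\mathcal X$ gives a local exact embedding, with $T=(C,\mathcal X)$ and $O$ taken from Eq. (10). Indeed, a gauge transformation removes $\Phi$ because $\mathcal X$ is invertible. Then $C\zeta=0$ and $A=0$ imply $\zeta=0$.

We use the Fredholm form of the Chern number. Let $U$ be multiplication by the phase of $x_1\pm ix_2$, with $U=1$ at the origin. It commutes with every local operator up to a compact operator. For a local orthogonal projector $Q$, let $\operatorname{ind}Q$ be the index of $QUQ$ on $\operatorname{ran}Q$. We need four properties.

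1. The index is additive over orthogonal sums, and vanishes for on-site projectors.
2. If a local operator maps $\operatorname{ran}Q$ bijectively onto $\operatorname{ran}Q'$, the indices agree. Indeed, it intertwines $QUQ$ and $Q'UQ'$ up to compact operators.
3. If $Q$ is real, then $\operatorname{ind}Q=0$. Indeed, the complex conjugate of $QUQ$ has the same index and is also its adjoint.
4. For a fixed choice of the sign in $U$, every translation invariant $Q$ with exponentially decaying kernel has $\operatorname{ind}Q$ equal to the Chern number of $\operatorname{ran}Q(k)$. This is the index theorem of Ref. [18].

Suppose now that a local exact embedding exists. We complexify and use the Hermitian form $[v,v']=\langle v,iJv'\rangle$. By Eq. (17), $V=\operatorname{ran}T^T$ is closed. Its projector $Q_V$ is therefore a continuous function of $T^TT$ on its spectrum, and is local and real. By Eq. (16), $V\perp JV$. Hence $S=(V\oplus JV)^\perp$ is invariant under $J$ and has a local projector $Q_S$.

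Replacing $O$ by $O(1-Q_V)$ preserves Eqs. (16) and (17), and makes $O^T$ take values in $S$. The last relation in Eq. (16) shows that $O^T$ is bounded below. A vector of $S$ orthogonal to its range lies in $\ker T\cap\ker O=JV$, and so vanishes. Thus $O^T$ is an isomorphism onto $S$, carrying the form $iK^{-1}$ to $[\ ,\ ]$.

The on-site projector $Q_+=(1+iJ)/2$ commutes with $Q_S$, and therefore

$$
0=\operatorname{ind}Q_+=\operatorname{ind}Q_+(1-Q_S)+\operatorname{ind}Q_+Q_S .\tag{18}
$$

Since $Q_+J=-iQ_+$, the first projector on the right has range $Q_+V$. For $v\in V$, we have $|Q_+v|^2=|v|^2/2$. Its index is thus $\operatorname{ind}Q_V=0$.

For the second term, let $S_\pm$ be the images under $O^T$ of the positive and negative spectral subspaces of $iK^{-1}$. The form is uniformly positive on $S_+$ and uniformly negative on its $[\ ,\ ]$-complement $S_-$. Since $|Q_+v|^2\geq[v,v]$, the operator $Q_+$ is bounded below on $S_+$.

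If $s\in Q_+S$ is orthogonal to $Q_+S_+$, then $[s,S_+]=0$, so $s\in S_-$. But $[s,s]=|s|^2$, and hence $s=0$. Thus $Q_+O^T$ maps the positive spectral subspace of $iK^{-1}$ bijectively onto $Q_+S$. The second term in Eq. (18) is consequently $\nu(K^{-1})=-\sigma$, which forces $\sigma=0$.

As a result, *a local exact first class embedding of the lattice CSP theory exists if and only if $\sigma=0$. For $\sigma\neq0$, the power $2$ in Eq. (14) cannot be replaced by any larger power in any BT conversion.*

Note that only Jacobians at one point were used. The obstruction therefore also applies to any interacting model whose Dirac bracket at the vacuum is $K^{-1}$.

## 4. The Topological Sector of the First Class Theory

### 4.1 The Zero Modes of the Gauge Generators

The MCS theory evades Sec. 3.2 because its Gauss law degenerates at $k=0$, so that Eq. (17) fails. Let us now allow such degeneracies. We consider linear, translation invariant $T$ and $O$ with analytic symbols, satisfying Eq. (16). We assume that there are $r=n-N$ constraints per site, which is the number required to leave $N$ degrees of freedom.

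A *zero mode* is a polynomially bounded gauge parameter with $T^T\Lambda=0$. Suppose that the space $\mathcal Z$ of complex zero modes is finite-dimensional. Being translation invariant, it is spanned by polynomials times plane waves. These occur at the finitely many real momenta $k_0$ where $T^\dagger(k)$ is not injective.

Let $W(k)=\ker O(k)J$, which is the $[\ ,\ ]$-complement of $\operatorname{ran}O^\dagger(k)$. It has rank $2r$, and the form has signature $(r,r)$ on it. Let $W_+$ be the positive spectral subbundle of the compression of $iJ$ to $W$. The bundle $O^\dagger E(K^{-1})\oplus W_+$ is positive and has rank $n$, so $Q_+$ maps it isomorphically onto a constant bundle. Hence $W_+$ has Chern number $-\nu(K^{-1})=\sigma$.

The range of $T^\dagger$ is isotropic in $W$. Its projection on $W_+$ therefore gives a section of $\det W_+$ that vanishes exactly at the points $k_0$. If $\mathrm w(k_0)$ denotes the winding numbers, then

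$$
\sigma=\sum_{k_0}\mathrm w(k_0).\tag{19}
$$

Fix $k_0$, put $q=k-k_0$, and let $\mathcal R$ be the ring of convergent power series in $q_1,q_2$. A star will denote conjugation of the coefficients together with transposition. In an analytic orthonormal frame of $W$, the form becomes $[v,v']=v^*hv'$, and $T^\dagger$ becomes a $2r\times r$ matrix $t$ over $\mathcal R$ with $[t,t]=0$.

We introduce the space of polar parts

$$
\mathcal P=\mathcal R[1/q_1q_2]\big/\big(\mathcal R[1/q_1]+\mathcal R[1/q_2]\big),
$$

and write $\operatorname{Res}$ for the coefficient of $\iota=1/q_1q_2$. The map $\lambda\mapsto\operatorname{Res}(\lambda e^{i(k_0+q)x})$ identifies $\mathcal P$ with the polynomials times $e^{ik_0x}$. Here $q_j$ acts as $-i\partial_j$ on the polynomial, and $\iota$ is the pure plane wave. The zero modes at $k_0$ are then $\mathcal Z(t)=\{\lambda\in\mathcal P^r:t\lambda=0\}$.

For a representative $\hat\lambda$ of a zero mode, we can write $t\hat\lambda=\xi_\lambda+\eta_\lambda$. Here $\xi_\lambda$ has no pole in $q_1$, and $\eta_\lambda$ has no pole in $q_2$. We define

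$$
B(\lambda,\mu)=-i\operatorname{Res}\,[\xi_\lambda,\eta_\mu].\tag{20}
$$

Moving a regular term between $\xi$ and $\eta$ does not change this residue. Adding to $\hat\lambda$ a term $\theta$ with no pole in $q_1$ changes it by

$$
\operatorname{Res}[t\theta,\eta_\mu]=-\operatorname{Res}[t\theta,\xi_\mu]=0 .
$$

A term with no pole in $q_2$ leaves $\xi_\lambda$ unchanged, and the second argument is treated in the same way. Thus $B$ is well defined. It is Hermitian because $\operatorname{Res}[t\hat\lambda,t\hat\mu]=0$. It is also independent of the frame, since it can be computed directly from $T^\dagger$ and $iJ$. We extend $B$ to $\mathcal Z$ by taking different momenta to be orthogonal.

The elementary example is

$$
h=\pm i\epsilon,\qquad t=(q_1,q_2)^T,\qquad\mathcal Z(t)=\mathbb C\iota,\qquad B(\iota,\iota)=\mathrm w=\pm1,\tag{21}
$$

where $\mathrm w$ is computed as in Eq. (7). Similarly, the Gauss law of a pure CS theory with level matrix $\kappa'$ gives $B=-\kappa'$. In this sense, $-B$ is the level matrix of the topological sector.

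### 4.2 The Signature Formula

We now show that

$$
\mathrm w(t)=\operatorname{sign}B .\tag{22}
$$

We prove it for all pairs $(h,t)$ over $\mathcal R$ such that $h=h^*$ has signature $(r,r)$ at the origin, $[t,t]=0$, $t(q)$ is injective for small real $q\neq0$, and $\mathcal Z(t)$ is finite-dimensional. For $h=i\epsilon$ and real $t$, it is a form of the Eisenbud-Levine degree formula [19]. The argument below is an explicit algebraic surgery in the sense of Ref. [20], by induction on $\dim\mathcal Z(t)$.

If $\mathcal Z(t)=0$, then $t(0)$ is injective and both sides vanish. Otherwise $\ker t(0)\neq0$, since the commuting nilpotent operators $q_1,q_2$ have a common null vector in $\mathcal Z(t)$. After a constant change of basis, $t=(t_1,t')$ has first column

$$
t_1=q_1\alpha+q_2\beta ,
$$

and $\lambda_0=(\iota,0)$ is a zero mode.

From $[t_1,t]=0$, there is a row $\gamma=(\gamma_1,\gamma')$ over $\mathcal R$ with

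$$
[\alpha,t]=q_2\gamma,\qquad[\beta,t]=-q_1\gamma .\tag{23}
$$

For a zero mode $\mu$, Eq. (23) shows that $\gamma\mu\in\mathcal P$ is annihilated by $q_1$ and $q_2$. It is thus a multiple of $\iota$. Since $\xi_{\lambda_0}=\alpha/q_2$, Eq. (20) gives $B(\lambda_0,\mu)=-i\operatorname{Res}(\gamma\hat\mu)$, and therefore

$$
\gamma\mu=iB(\lambda_0,\mu)\,\iota .\tag{24}
$$

**The null case.** Suppose first that $B(\lambda_0,\lambda_0)=0$. Then $\gamma_1(0)=0$, so we can write $\gamma_1=q_1g_1+q_2g_2$. Adjoin vectors $e,f$, orthogonal to the old space, with $[e,f]=1$ and $[e,e]=[f,f]=0$. We set

$$
\tilde t=(\tilde\alpha,\ \tilde\beta,\ t'-f\gamma'),\qquad\tilde\alpha=\alpha+q_2e-g_1f,\qquad\tilde\beta=\beta-q_1e-g_2f .\tag{25}
$$

We have $q_1\tilde\alpha+q_2\tilde\beta=t_1-f\gamma_1$. By Eq. (23), both $\tilde\alpha$ and $\tilde\beta$ are orthogonal to the isotropic columns of $t-f\gamma$. Their Hermitian Gram matrix therefore annihilates $(q_1,q_2)^T$, and so equals

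$$
\varphi\,(q_2,-q_1)^T(q_2,-q_1),\qquad\varphi=\varphi^*\in\mathcal R .
$$

The replacement $g_1\to g_1+q_2\varphi/2$, $g_2\to g_2-q_1\varphi/2$ preserves $\gamma_1$ and cancels this matrix. Thus we may assume $[\tilde t,\tilde t]=0$.

Let us compare the winding numbers. On a small real circle, replace $(\tilde\alpha,\tilde\beta)$ by $(q_1\tilde\alpha+q_2\tilde\beta,\ q_2\tilde\alpha-q_1\tilde\beta)$. This operation has determinant $-|q|^2$, which does not wind. The new second column has the form $|q|^2e+y+y_ff$, with $y$ in the old space. Up to the order of the columns, we have reached the value at $\tau=1$ of

$$
t_\tau=\big(t-\tau f\gamma,\ \ |q|^2e+\tau y+\tau^2y_ff\big),\qquad0\leq\tau\leq1 .\tag{26}
$$

Each entry of $[t_\tau,t_\tau]$ is a power of $\tau$ times its value at $\tau=1$, and hence vanishes. Looking first at the $e$ component and then at the old space shows that $t_\tau$ is injective for small real $q\neq0$. Since $t_0=t\oplus|q|^2e$, we conclude that $\mathrm w(\tilde t)=\mathrm w(t)$.

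Next, let $(\lambda_\alpha,\lambda_\beta,\lambda')$ be a zero mode of $\tilde t$. The $e$ component of its equation is $q_2\lambda_\alpha=q_1\lambda_\beta$. By the Poincaré lemma for polynomials, $(\lambda_\alpha,\lambda_\beta)=(q_1\lambda_1,q_2\lambda_1)$, where $\lambda_1$ is unique up to a multiple of $\iota$. With $\lambda=(\lambda_1,\lambda')$, the remaining equations are $(t-f\gamma)\lambda=0$. By Eq. (24), this means

$$
\mathcal Z(\tilde t)=\lambda_0^\perp/\mathbb C\lambda_0 ,\tag{27}
$$

where $\lambda_0^\perp$ is the $B$-orthogonal complement in $\mathcal Z(t)$.

On the representative $(q_1\hat\lambda_1,q_2\hat\lambda_1,\hat\lambda')$, the matrix $\tilde t$ gives $t\hat\lambda-f\gamma\hat\lambda$. The $f$ components drop out of Eq. (20), so the new form is the one induced by $B$. Passing to the quotient (27) preserves the signature and lowers the dimension. Equation (22) follows by induction.

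**The non-null case.** Suppose now that $b=B(\lambda_0,\lambda_0)\neq0$. Add the block (21) with sign opposite to $b$. This changes both sides of Eq. (22) equally and raises the dimension by one. The plane wave $\lambda_0\oplus|b|^{1/2}\iota$ is null, but it is not orthogonal to $\lambda_0$. The construction above therefore lowers the dimension by two, and the induction applies again. This proves Eq. (22).

Combining Eqs. (19) and (22), we obtain the following result. *In every embedding of the class of Sec. 4.1, either there are infinitely many independent zero modes, or*

$$
\operatorname{sign}B=\sigma .\tag{28}
$$

*In both cases, $\dim\mathcal Z\geq|\sigma|$.*

The same proof applies when there is no $O$ and $r=n$, and gives $\operatorname{sign}B=0$. Thus a pure CS theory of nonzero signature cannot be obtained from canonical lattice fields by constraints of this class. This is the statement anticipated in Ref. [13], for the noncompact linear theory.

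### 4.3 The Minimal Embedding

Finally, we show that the bound is attained. By Eq. (8), the operator

$$
D=(-K)\oplus\big(\operatorname{sgn}\sigma\cdot1_{|\sigma|}\otimes K_0\big)
$$

has $\nu(D)=0$. Section 3.1 then gives an exponentially local $Y$, with exponentially local inverse, such that $YJY^T=D$.

Let $\phi$ now have $2N+2|\sigma|$ canonical components, and write $Y\phi=(X\phi,\psi)$. We keep the constraints (11) and add the $|\sigma|$ constraints

$$
\Gamma=d_0^T\psi\approx0 .\tag{29}
$$

Since $d_0^TK_0d_0=0$ and $\psi$ commutes with $X\phi$, all the constraints are strongly involutive. They commute with $\tilde\zeta$ and $\tilde H$. Here $n=5N+|\sigma|$ and $r=4N+|\sigma|=n-N$, as required.

Let $(\Lambda,\Lambda')$ be a zero mode, where $\Lambda'$ is the parameter of $\Gamma$. Its $\zeta$ component gives $C^T\Lambda=0$, so $\Lambda=0$ by the invertibility of $\Delta$. The invertibility of $Y$ then gives $d_0\Lambda'=0$, so $\Lambda'$ is constant. As a result, *for every regularization satisfying (R1)-(R3), the minimal number of zero modes is exactly $|\sigma|$.*

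For $N=1$ and the form (4), this embedding can be written with finite range. Taking a two-component canonical pair $\phi=(\lambda,\pi_\lambda)$, we set

$$
X\phi=\lambda+\tfrac\kappa2K_0\pi_\lambda,\qquad\psi=\lambda-\tfrac\kappa2K_0\pi_\lambda,\qquad\Gamma=d_0^T\lambda+\tfrac\kappa2\,c\,\pi_\lambda .\tag{30}
$$

The first two combinations commute with each other and have brackets $-\kappa K_0$ and $\kappa K_0$, respectively. The constraint $\Gamma$ is a lattice MCS Gauss law, with $\pi_\lambda$ as the vector potential. For a doublet with levels $(\kappa,-\kappa)$, the same two combinations convert both sets of CS constraints, and $\Gamma$ is not needed.

## 5. Conclusion

In conclusion, we have extended the BT conversion of the CSP theory to $N$ fields with a lattice cutoff, and have shown that its locality is decided by the signature $\sigma$. The two effects found in Ref. [4] behave differently. The Stückelberg scalar can always be introduced locally. Canonical WZ variables can be introduced locally if and only if $\sigma=0$, and otherwise their optimal decay is $r^{-2}$.

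On the other hand, locality can be recovered by admitting zero modes of the gauge generators. When these are finite in number, they carry a form of signature exactly $\sigma$. Within the class of Sec. 4.1, the additional topological sector of the MCS dual is therefore unavoidable, and its size is the smallest possible.

Our results concern noncompact fields and the regularizations (2) with (R1)-(R3). The constructions are linear, so they also hold for commutators. The obstruction of Sec. 3.2 covers nonlinear conversions at the level of Poisson brackets, but it does not address operator maps without a classical limit. Whether Eq. (28) extends to reducible constraints, or to embeddings without translation invariance, is left open.
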